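\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\gb}{\beta}
\newcommand{\gL}{\Lambda}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rL}{L}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
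\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{frontmatter}

\title{Exact Almost-sure Boundaries and a Gumbel Limit for the Trailing Point of the Pareto Record Frontier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $d\ge2$ and take i.i.d.\ $d$-dimensional observations whose coordinates are independent and Exponential$(1)$. Let $F_n^-$ be the smallest $\ell^1$-norm at which observation $n+1$ could set a Pareto record, and let $\vp_n$ be the smallest $\ell^1$-norm of a maximum of the first $n$ observations. (Thus $e^{-F_n^-}$ is the volume of the largest empty box anchored at the origin among $n$ uniform points in the unit cube.) We give series tests that decide, for every nondecreasing boundary, whether each of these processes lies below the boundary infinitely often, and whether it lies above it infinitely often. In particular, almost surely
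\[
F_n^- -\ln n+\ln\ln\ln n\quad\mbox{has $\liminf=-\ln d$ and $\limsup=-\ln(d-1)$},
\]
and the same is true for $\vp_n$. This closes the gaps left by Fill, Naiman, and Sun. We also prove a Gumbel limit for $F_n^-$ with a Berry--Esseen bound, and show that the norms and directions of the trailing point, the smallest maximum, and the largest maximum are asymptotically independent, which settles a conjecture of Fill. Finally, we prove a law of the iterated logarithm for the number of maxima.
\end{abstract}

\begin{keyword}
Multivariate maxima \sep Pareto records \sep trailing point \sep upper and lower classes \sep Gumbel distribution \sep Poisson approximation
\MSC[2020] Primary:\ 60D05 \sep Secondary:\ 60F15, 60F05, 60G70
\end{keyword}

\end{frontmatter}

\section{Introduction, background, notation, and main results}\label{S:intro}

{\bf Some notation:\ }Put $\rL:=\ln$, $\rL_2:=\ln\ln$, and so on, and $[d]:=\{1,\dots,d\}$. For vectors, $\x\prec\y$ and $\x\le\y$ mean strict and weak inequality in every coordinate, $\|\x\|$ is the $\ell^1$-norm, and $x_+$ is the sum of the coordinates. The simplex $\{\x\ge{\bf 0}:\|\x\|=1\}$ in $\R^d$ is $\cS_{d-1}$. The dimension $d\ge2$ is fixed. Implied constants, and positive constants $c,C$ that may change from line to line, depend only on~$d$.
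\smallskip

Let $\X^{(1)},\X^{(2)},\dots$ be independent vectors in $\R^d$, each with independent Exponential$(1)$ coordinates. The \emph{record-setting region} at epoch~$n$ is
\[
\mathrm{RS}_n:=\{\x\ge{\bf 0}:\x\not\prec\X^{(i)}\mbox{ for all }i\le n\}.
\]
The next observation is a Pareto record exactly when it falls in $\mathrm{RS}_n$. Those of the first $n$ observations that lie in $\mathrm{RS}_n$ are the \emph{maxima} at epoch~$n$; they determine $\mathrm{RS}_n$. The boundary of this region relative to the closed positive orthant is the \emph{record frontier}. Three almost surely unique points describe its extent:
\begin{itemize}
\item the \emph{trailing point} $\bm{\tau}_n$, the point of $\mathrm{RS}_n$ of least norm, with $F_n^-:=\|\bm{\tau}_n\|$;
\item the \emph{smallest maximum} $\bm{\sigma}_n$, the maximum of least norm, with $\vp_n:=\|\bm{\sigma}_n\|$;
\item the \emph{largest maximum} $\bm{\lambda}_n$, the maximum of greatest norm, with $F_n^+:=\|\bm{\lambda}_n\|$.
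\end{itemize}
The map $x_j\mapsto e^{-x_j}$ makes the observations uniform in $(0,1)^d$. It identifies $e^{-F_n^-}$ as the largest volume of a box $(0,u_1)\times\dots\times(0,u_d)\subseteq(0,1)^d$ that misses the first $n$ points.

Fill and Naiman~\cite{FN} set out to describe the typical and the almost-sure behavior of both ends of the frontier. Since $F_n^+$ is the maximum of $n$ independent Gamma variables, classical theory~\cite{Kiefer,RS,Klass} supplies its limit law and its exact boundaries. No such reduction is available for the trailing end. There the best almost-sure results are those of Fill, Naiman, and Sun~\cite[Theorems 1.8 and~1.11]{FNS}: for $M_n=F_n^-$ and for $M_n=\vp_n$,
\begin{align*}
\liminf\,[M_n-\rL n+\rL_3n]&\ge-\rL d-\rL2,\\
\limsup\,[M_n-\rL n+\rL_3n]&\le-\rL(d-2)+\rL2\quad\mbox{if $d\ge3$}.
\end{align*}
For $d=2$ even the finiteness of the $\limsup$ was left open. As for typical behavior, the same paper places $F_n^-$ within $O_{\rm p}(\rL_3n/\rL_2n)$ of $\rL n-\rL_3n-\rL(d-1)$. Recently Fill~\cite{Fill} found the Gumbel limit law of $\vp_n$, with a Berry--Esseen-type bound, and conjectured the joint limit law of the norm and direction of $\bm{\sigma}_n$.

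In this paper we determine the almost-sure boundaries at the trailing end exactly. Throughout,
\[
(M_n,p)\quad\mbox{stands for either}\quad(F_n^-,d)\quad\mbox{or}\quad(\vp_n,1),
\]
and we write
\begin{equation}\label{Lambda}
\gL(s,b):=\frac{(\rL s)^{d-1}}{(d-1)!}\,\gb^{p-1}e^{-\gb},\qquad\mbox{where }\gb:=se^{-b}.
\end{equation}

\begin{theorem}[main theorem:\ series tests]\label{T:main}
Fix $d\ge2$. Let $(b_n)$ be ultimately nondecreasing with $\gb_n:=ne^{-b_n}\to\infty$, and put $\gL_n:=\gL(n,b_n)$.

{\rm(a) (Bottom boundaries.)} $\P(M_n\le b_n\mbox{\rm\ i.o.})$ equals $1$ or $0$ according as
\begin{equation}\label{seriesa}
\sum_n e^{-b_n}\gL_n
\end{equation}
diverges or converges.

{\rm(b) (Top boundaries.)} If $\gL_n\to\infty$, then $\P(M_n>b_n\mbox{\rm\ i.o.})$ equals $1$ or $0$ according as
\begin{equation}\label{seriesb}
\sum_n e^{-b_n}\gL_ne^{-\gL_n}
\end{equation}
diverges or converges. If $\gL_n\not\to\infty$, this probability is~$1$.
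\end{theorem}

\begin{corollary}\label{C:as}
For every $d\ge2$, almost surely
\begin{align*}
\liminf\,[M_n-\rL n+\rL_3n]&=-\rL d,\\
\limsup\,[M_n-\rL n+\rL_3n]&=-\rL(d-1).
\end{align*}
More precisely, $V_n:=ne^{-M_n}$ almost surely satisfies
\begin{align}
\limsup\frac{V_n-d\rL_2n}{\rL_3n}&=p+1,\label{Vsup}\\
\liminf\,[V_n-(d-1)\rL_2n-(p-2)\rL_3n]&=\rL\frac{(d-1)^{p-1}}{(d-1)!}.\label{Vinf}
\end{align}
\end{corollary}

By the corollary, replacing $b_n$ by $b_n\wedge(\rL n-\rL_4n)$ changes neither event in Theorem~\ref{T:main}, up to null sets. So the hypothesis $\gb_n\to\infty$ costs nothing, and every nondecreasing boundary is classified. Setting $d=1$ formally in~\eqref{seriesa} gives the criterion of Robbins and Siegmund~\cite{RS} for univariate maxima, in the form due to Klass~\cite{Klass}. The test~\eqref{seriesb} has no univariate counterpart, since $\gL\le1$ when $d=1$.

The method also gives the distribution at a fixed epoch, far into both tails. For large $n$ let $a_{n,p}$ be the largest root of $(\rL n)^{d-1}a^{p-1}e^{-a}=(d-1)!$, so that
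\[
a_{n,p}=(d-1)\rL_2n+(p-1)[\rL_3n+\rL(d-1)]-\rL[(d-1)!]+o(1).
\]

\begin{theorem}[Gumbel limit]\label{T:dist}
Uniformly in $b$ such that $1\le ne^{-b}\le(\rL n)^{1/6}$ and $\gL(n,b)\le(\rL n)^{1/6}$,
\begin{equation}\label{dist}
\P(M_n>b)=\exp\{-[1+O(1/\rL_2n)]\,\gL(n,b)\}.
\end{equation}
Consequently
\begin{equation}\label{BE}
\sup_{t\in\R}\bigl|\P\bigl(ne^{-F_n^-}-a_{n,d}\le t\bigr)-e^{-e^{-t}}\bigr|=O(1/\rL_2n).
\end{equation}
\end{theorem}

Taking logarithms shows that, with $G$ standard Gumbel,
\[
(\rL_2n)\bigl(F_n^--[\rL n-\rL_3n-\rL(d-1)]\bigr)+\rL_3n
\Longrightarrow\frac{\rL[(d-1)!]-G}{d-1}-\rL(d-1).
\]
Thus the remainder of order $\rL_3n/\rL_2n$ in~\cite{FNS} is really present, as a deterministic shift.

\begin{theorem}[asymptotic independence]\label{T:joint}
The six random elements
\begin{gather*}
ne^{-F_n^-}-a_{n,d},\qquad ne^{-\vp_n}-a_{n,1},\qquad F_n^+-\rL n-a_{n,1},\\
\bm{\tau}_n/F_n^-,\qquad\bm{\sigma}_n/\vp_n,\qquad\bm{\lambda}_n/F_n^+
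\end{gather*}
converge jointly in distribution to independent limits. The first three limits are standard Gumbel, and the last three are uniform on $\cS_{d-1}$.
\end{theorem}

The part concerning $\bm{\sigma}_n$ alone is Conjecture~11.2 of~\cite{Fill}.

Our last result concerns the number $r_n$ of maxima at epoch~$n$. It is known~\cite{Bai98,Bai05} that, for a constant $c_d>0$,
\begin{equation}\label{CLT}
\E r_n\sim\frac{(\rL n)^{d-1}}{(d-1)!},\quad\Var r_n\sim c_d(\rL n)^{d-1},\quad
\frac{r_n-\E r_n}{\sqrt{\Var r_n}}\Longrightarrow N(0,1).
\end{equation}
For earlier work on record counts as processes in $n$, see \cite[Section~4]{FN}.

\begin{theorem}[law of the iterated logarithm]\label{T:LIL}
For every $d\ge2$ and either choice of sign, almost surely
\[
\limsup_{n\to\infty}\frac{\pm(r_n-\E r_n)}{\sqrt{2(\Var r_n)\rL_2n}}=1.
\]
\end{theorem}

Here is the idea behind Theorem~\ref{T:main}. The variable $\vp_n$ is a minimum over maxima, and $F_n^-$ is a minimum over the minimal points of $\mathrm{RS}_n$, called \emph{generators} in~\cite{FNgen}. Points of either kind are born and later die. The number alive at epoch $n$ with norm at most $b_n$ is roughly Poisson with mean $\gL_n$, and each dies at rate about $e^{-b_n}$. So \eqref{seriesa} counts deaths below the boundary, and \eqref{seriesb} counts those deaths that leave no survivor below it.

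The difficulty lies in part~(b). Critical boundaries there have $\gL_n\sim\rL_2n$, so the events of interest have probability about $1/\rL n$. The total variation bound in~\cite{Fill} is only a power of $1/\rL_2n$. We need these small probabilities to within a bounded factor, which means relative error $O(1/\rL_2n)$ in the exponent, and we need them at two epochs jointly. Theorem~\ref{T:void} provides this.

\begin{remark}
We owe several ingredients to earlier work. Generators were introduced and characterized in~\cite{FNgen}, and their expected number was used to bound $F_n^-$ in~\cite{FNS}. Poissonization followed by truncation and division into cubes is the scheme of~\cite{Bai05} and~\cite{Fill}. Treating time as an extra coordinate is the familiar link between records and maxima.

Also, $F_n^->b$ says that $b\,\cS_{d-1}$ is covered by the random sets $\{\x:\x\prec\X^{(i)}\}$, $i\le n$. The bare convergence in~\eqref{BE} is therefore of the type found for random coverings by Hall~\cite{Hall} and Janson~\cite{Jcover}. Penrose and Yang~\cite{PY} obtained an analogous rate for coverings by balls, by counting local minima of the vacant set and close pairs of them. Janson~\cite{Jspacings} gave almost-sure bounds for multivariate maximal spacings. We use none of these covering results.
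\end{remark}

Section~\ref{S:Poisson} sets up the births and deaths. Section~\ref{S:iso} shows that extreme generators and maxima seldom cluster, and Section~\ref{S:void} deduces the Poisson approximation. Theorem~\ref{T:dist} is proved in Section~\ref{S:dist}, Theorem~\ref{T:main} and its corollary in Sections \ref{S:reduce}--\ref{S:top}, Theorem~\ref{T:joint} in Section~\ref{S:joint}, and Theorem~\ref{T:LIL} in Section~\ref{S:LIL}. The appendix contains a general lemma on locally dependent events.

\section{Poissonization, births, and deaths}\label{S:Poisson}

In this section we pass to continuous time and encode each of the processes $F^-$ and $\vp$ by one point process. Let $N(\cdot)$ be a unit-rate Poisson process independent of the observations, and let $\X^{(i)}$ arrive at its $i$th jump time $T_i$. ``Time $s$'' means epoch $N(s)$, and $M(s):=M_{N(s)}$, with $F_0^-=0$ and $\vp_0=\infty$.

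\begin{lemma}\label{L:depoisson}
With probability $1-O(s^{-1/4})$, the maxima at time $s$ are the maxima at epoch $\lfloor s\rfloor$.
\end{lemma}

\begin{proof}
The $i$th observation changes the set of maxima only if it is a record, which has probability $\E r_i/i=O(i^{-1}(\rL i)^{d-1})$. Sum over $|i-s|\le s^{2/3}$, and use $\P(|N(s)-s|>s^{2/3})\le s^{-1/3}$.
\end{proof}

Let $\HH:=\R\times[0,\infty)^d$, with coordinates numbered $0,\dots,d$. Then
\[
\Pi:=\{(-\rL T_i,\X^{(i)}):i\ge1\}
\]
is a Poisson process on $\HH$ with intensity $\nu(\mathrm{d}\z)=e^{-z_+}\dd\z$. For $\z\in\HH$ the orthant $O_\z:=\{\y:\y\succ\z\}$ has mass $\nu(O_\z)=e^{-z_+}$.

The record-setting region is an up-set. So a point $\x$ of it is a generator exactly when no positive coordinate of $\x$ can be lowered without leaving the region. This means that for every $j$ with $x_j>0$, some observation already present has $j$th coordinate $x_j$ and exceeds $\x$ in all other coordinates. Call these observations the \emph{supports} of~$\x$; they are distinct and almost surely unique. A maximum has one support, namely itself.

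A \emph{site of type $d$} is a vector that is a generator at some time. A \emph{site of type $1$} is a vector that is a maximum at some time. To a site $\x$ we attach:
\begin{itemize}
\item its \emph{birth time} $B$, the last arrival time of its supports ($B=0$ if $\x={\bf 0}$);
\item its \emph{death time} $D$, the arrival time of the first observation $\succ\x$, which we call its \emph{killer};
\item its \emph{apex} $\z:=(-\rL D,\x)$ and its \emph{weight} $w:=e^{-z_+}=De^{-\|\x\|}$.
\end{itemize}
The site is a generator (or a maximum) precisely at the times in $[B,D)$, and $O_\z$ contains no point of~$\Pi$. Let $\xi_p$ be the point process of triples $(\x,B,D)$ of sites of type $p$, and let $\mu_p$ be its mean measure. For $s\le s'$ put
\[
S(s,s',b):=\{\|\x\|\le b,\ B\le s,\ D>s'\},\qquad S(s,b):=S(s,s,b).
\]
Then
\begin{equation}\label{switch}
\{M(s)>b\}=\{\xi_p(S(s,b))=0\}.
\end{equation}

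For a site, let $J:=\{j\in[d]:x_j>0\}$ and let $q$ be the number of supports. For type $d$, the set $J$ is arbitrary and $q=|J|$. For type $1$ we have $J=[d]$ and $q=1$. Sums over $J$ run over the possibilities for the type in question, and $\mathrm{d}\x_J$ is Lebesgue measure on the corresponding face of the orthant (unit mass at ${\bf 0}$ if $J=\varnothing$). Let $\ee^{(0)},\dots,\ee^{(d)}$ be independent vectors in $\R^{d+1}$, where $\ee^{(j)}$ has $j$th coordinate $0$ and its other coordinates are independent Exponential$(1)$.

\begin{lemma}\label{L:Palm}
The pairs $(\x,w)$ of sites of type $p$ have mean measure
\begin{equation}\label{intensity}
\sum_J w^qe^{-w}\dd w\dd\x_J.
\end{equation}
Given a site with apex $\z$, in the Palm sense, $\Pi$ is the union of the following independent parts:

{\rm(i)} a Poisson process $\Pi_\z$ with intensity $\nu$ restricted to $\HH\setminus O_\z$;

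{\rm(ii)} the killer $\z+\ee^{(0)}$;

{\rm(iii)} the supports, which are $\z+\ee^{(j)}$, $j\in J$, for type $d$, and $\z+(E,0,\dots,0)$ with $E$ {\rm Exponential}$(1)$ for type~$1$.
\end{lemma}

\begin{proof}
A site corresponds to an ordered $(q+1)$-tuple of points of $\Pi$, its killer and supports. These sit on the boundary of $O_\z$ in the positions described in (ii)--(iii), they determine $\z$, and $O_\z$ must be empty. Apply the multivariate Mecke equation \cite[Theorem~4.4]{LP} and write each of the $q+1$ points as $\z+\ee$. Each contributes the density $we^{-e_+}$, and emptiness has probability $e^{-w}$. The apex therefore has intensity $w^{q+1}e^{-w}\dd z_0\dd\x_J$, which is~\eqref{intensity}. The rest of $\Pi$ is Poisson conditioned to miss $O_\z$.
\end{proof}

In particular, given the apex, $B/D$ is the largest of $q$ independent uniform variables. Integrating over $w$ gives
\begin{equation}\label{mean}
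\mu_p(S(s,s',b))=\sum_J\int_{\|\x\|\le b}\bigl(se^{-\|\x\|}\bigr)^q\exp\bigl(-s'e^{-\|\x\|}\bigr)\dd\x_J,
\end{equation}
and hence
\begin{equation}\label{sandwich}
(s/s')^d\mu_p(S(s',b))\le\mu_p(S(s,s',b))\le\exp[-(s'-s)e^{-b}]\,\mu_p(S(s,b)).
\end{equation}

\begin{lemma}\label{L:mean}
Uniformly for $\frac12\rL_2s\le\gb=se^{-b}\le(\rL s)^{1/5}$, as $s\to\infty$,
\[
\mu_p(S(s,b))=[1+O(1/\rL_2s)]\,\gL(s,b),
\]
and sites of type $p$ and norm at most $b$ die at time $s$ at mean rate $[1+O(1/\rL_2s)]\,e^{-b}\gL(s,b)$.
\end{lemma}

\begin{proof}
Put $\gamma:=se^{-\|\x\|}$. By \eqref{mean} and~\eqref{intensity}, the two quantities are $\sum_J\int\gamma^qe^{-\gamma}\dd\x_J$ and $s^{-1}\sum_J\int\gamma^{q+1}e^{-\gamma}\dd\x_J$, with integrals over $\|\x\|\le b$. For $j=|J|\ge1$ and $i\in\{q,q+1\}$,
\begin{align*}
\int_{\|\x\|\le b}\gamma^ie^{-\gamma}\dd\x_J
&=\int_\gb^s\frac{(\rL s-\rL\gamma)^{j-1}}{(j-1)!}\gamma^{i-1}e^{-\gamma}\dd\gamma\\
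&=\Bigl[1+O\Bigl(\frac1\gb+\frac{\rL\gb}{\rL s}\Bigr)\Bigr]\frac{(\rL s)^{j-1}}{(j-1)!}\gb^{i-1}e^{-\gb}.
\end{align*}
The term $J=[d]$, for which $q=p$, gives the result. Every other term is smaller by a factor $O(1/\rL s)$.
\end{proof}

\section{Heavy sites are isolated}\label{S:iso}

In this section we show that a site of large weight is unlikely to have a heavier site nearby. Let $\ell$ be a large parameter, later taken comparable to $\rL s$, and put
\begin{equation}\label{Rv}
R:=\ell^{1/5},\qquad v:=\bigl(d-\tfrac65\bigr)\rL\ell,\qquad\mbox{so that}\quad R^{d+1}e^{-v}\le1/R.
\end{equation}
Two distinct sites are \emph{neighbors} if their apexes differ by at most $4R$ in each coordinate.

\begin{lemma}\label{L:iso}
Consider the Palm law of a site of weight $w\ge v$, possibly conditioned further on an event $\{B\le t\}$. Uniformly in the apex, in $t>0$, and in $h\ge1$:

{\rm(a)} the site has a neighbor of its own type and of weight at least $w$ with probability $O(1/v)$;

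{\rm(b)} it has a neighbor of either type and of weight at least $w+h$ with probability $O(1/v+1/h)$.
\end{lemma}

\begin{proof}
By lack of memory, conditioning on $\{B\le t\}$ only adds a nonnegative constant to the $0$th coordinates of the supports. So the independence in Lemma~\ref{L:Palm} persists, and $\P(e^{(j)}_i\le\delta)\le\delta$ for $i\ne j$.

Let $\z$ be the apex of the site, and let $\y$ be the apex of a neighbor of weight at least $w$, so that $y_+\le z_+$. Define $\m\in\Z^{d+1}$ by $m_j:=\lceil w(y_j-z_j)\rceil$. Then $\z+\m/w\ge\y$, and
\begin{equation}\label{mrange}
\z+\m/w\in\HH,\qquad m_+\le d+1,\qquad\|\m\|\le CRw.
\end{equation}
Moreover $|y_j-z_j|\le\delta_\m:=(\|\m\|+1)/w$ for all $j$. Since $O_\y$ is empty, the event
\[
U_\m:=\{\Pi_\z\cap O_{\z+\m/w}=\varnothing\}
\]
occurs. We take a union bound over $\m$ satisfying~\eqref{mrange}.

The negative part $\m^-$ of $\m$ has $\|\m^-\|=(\|\m\|-m_+)/2\ge(\|\m\|-d-1)/2$. Therefore
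\[
\nu(O_{\z+\m/w}\setminus O_\z)=we^{-m_+/w}\bigl(1-e^{-\|\m^-\|/w}\bigr)\ge w\bigl(1-e^{-\|\m\|/(2w)}\bigr)-C,
\]
and so
\[
\P(U_\m)\le\begin{cases}
Ce^{-\|\m\|/4}&\mbox{if }\|\m\|\le w,\\
Ce^{-w/3}&\mbox{if }w<\|\m\|\le2w\rL w,\\
Ce^{-w}&\mbox{if }\|\m\|>2w\rL w.
\end{cases}
\]
By~\eqref{Rv}, the last two ranges contribute in all
\[
O\bigl((w\rL w)^{d+1}e^{-w/3}+(Rw)^{d+1}e^{-w}\bigr)=O(1/v).
\]
From now on $\|\m\|\le w$, and hence $\delta_\m\le2$.

For (b), the neighbor satisfies $y_+-z_+\le-\rL(1+h/w)$, which forces $\|\m\|\ge\frac12(h\wedge v)-d-1$. The sum of $e^{-\|\m\|/4}$ over such $\m$ is $O(1/(h\wedge v))$.

For (a), it suffices to show that the neighbor forces a further event, independent of $U_\m$, of probability at most $C(\|\m\|+1)^d/w$. The sum over $\m$ is then $O(1/w)$.

\emph{Type $d$.} Since $\y\ne\z$ and $y_+\le z_+$, we have $y_j<z_j$ for some $j$. As $\y\in\HH$, necessarily $j\in\{0\}\cup J$. The point $\z+\ee^{(j)}$ of $\Pi$ exceeds $\y$ in coordinate $j$ but is not in $O_\y$. Hence $e^{(j)}_i\le y_i-z_i\le\delta_\m$ for some $i\ne j$. The event that $e^{(j)}_i\le\delta_\m$ for some such pair $(i,j)$ is independent of $\Pi_\z$ and has probability at most $C\delta_\m$.

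\emph{Type $1$.} The support of the neighbor is a point of $\Pi$ that agrees with $\y$ in coordinates $1,\dots,d$ and exceeds it in coordinate $0$. It lies outside $O_{\z+\m/w}$ and inside
\[
K_\m:=\{\y'\in\HH:y'_0\ge z_0-\delta_\m,\ |y'_j-z_j|\le\delta_\m\mbox{ for }j\in[d]\}.
\]
It is not the support of the original site. So either the killer lies in $K_\m$, or $\Pi_\z$ meets $K_\m\setminus O_{\z+\m/w}$. The union of these two events is independent of $U_\m$. Its probability is at most $\delta_\m+\nu(K_\m)\le\delta_\m+Cw\delta_\m^d$, which is small enough because $d\ge2$.
\end{proof}

\section{Poisson approximation with small relative error}\label{S:void}

In this section we prove the estimate on which the first three theorems rest. Call a Borel set $S$ of triples $(\x,B,D)$ \emph{$\ell$-admissible} if all its elements satisfy $\|\x\|\le2\ell$ and $De^{-\|\x\|}\ge v$, and if decreasing $B$ never takes a triple out of~$S$. Finite unions of such sets are $\ell$-admissible.

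\begin{theorem}\label{T:void}
{\rm(a)} As $\ell\to\infty$, uniformly over $\ell$-admissible $S$,
\[
\P(\xi_p(S)=0)=\exp\{-[1+O(1/\rL\ell)]\,\mu_p(S)\}+O(e^{-R/3}).
\]

{\rm(b)} Let $S_1$ and $S_d$ be $\ell$-admissible, and suppose that every weight in $S_d$ exceeds every weight in $S_1$ by at least $h\ge1$. Then, uniformly,
\begin{multline*}
\P(\xi_1(S_1)=\xi_d(S_d)=0)\\
=\exp\{-[1+O(1/\rL\ell+1/h)]\,[\mu_1(S_1)+\mu_d(S_d)]\}+O(e^{-R/3}).
\end{multline*}
\end{theorem}

\begin{proof}
Call the sites being counted \emph{marked}, and let $\mu$ be their mean number. Put $\eta:=1/v$ in case~(a) and $\eta:=1/v+1/h$ in case~(b). By~\eqref{intensity}, the mean number of sites with $\|\x\|\le2\ell$ and $w>R$ is $O(\ell^dR^de^{-R})=O(e^{-R/2})$. We may therefore assume that all marked sites have $w\le R$. Their apexes then lie in $[-3\ell,0]\times[0,2\ell]^d$.

Cover this box by $O(\ell^{d+1})$ disjoint grid cubes $Q$ of side $R$. Write $Q\sim Q'$ if $Q\ne Q'$ and their grid indices differ by at most $3$ in each coordinate. Let $A_Q$ be the event that $Q$ contains the apex of a marked site. By \eqref{intensity} and~\eqref{Rv},
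\begin{equation}\label{small}
\P(A_Q)=O(R^dv^de^{-v})=O(1/v).
\end{equation}

Call a marked site \emph{crowded} if it has a marked neighbor of at least its own weight. Given the apex, being marked amounts to an upper bound on $B$, by admissibility. So Lemma~\ref{L:iso} shows that the mean number of crowded sites is $O(\eta\mu)$. Of two marked sites in equal or adjacent cubes, at least one is crowded. In particular each cube holds at most one uncrowded marked site. It follows that
\begin{equation}\label{sums}
\sum_Q\P(A_Q)=[1+O(\eta)]\mu,\qquad\sum_{Q\sim Q'}\P(A_Q\cap A_{Q'})=O(\eta\mu).
\end{equation}

To obtain local dependence, let
\begin{equation}\label{trunc}
\Pi':=\{\z\in\Pi:z_+\le R\},
\end{equation}
and define $A'_Q$ from $\Pi'$ as $A_Q$ is defined from $\Pi$. Whether $\z$ is the apex of a marked site depends only on the points $\ge\z$. Since
\begin{equation}\label{truncmass}
\nu\{z_0\ge-3\ell,\ z_+>R\}=\int_R^\infty\frac{(t+3\ell)^d}{d!}e^{-t}\dd t=O(\ell^de^{-R}),
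\end{equation}
the events $A'_Q$ and $A_Q$ agree for all $Q$ outside an event of probability $O(e^{-R/2})$. Thus \eqref{small}--\eqref{sums} hold for the $A'_Q$, with an additional error $O(e^{-R/3})$.

A marked apex has $z_+\ge-\rL R$, so any point of $\Pi'$ that is $\ge\z$ lies in $\z+[0,2R]^{d+1}$. Hence $A'_Q$ depends only on the points of $\Pi$ in $Q+[0,2R]^{d+1}$. These regions are disjoint for distinct nonadjacent cubes. Lemma~\ref{L:local} of the appendix, applied to the $A'_Q$ with $\Delta=7^{d+1}$, completes the proof.
\end{proof}

\section{The distribution at a fixed epoch}\label{S:dist}

\begin{proof}[Proof of Theorem~\ref{T:dist}]
Take $\ell=\rL n$ and write $\gL=\gL(n,b)$. The hypotheses give $b\le\ell$ and $ne^{-b}\ge(d-\frac76)\rL\ell-C\ge v$, so $S(n,b)$ is $\ell$-admissible. By \eqref{switch}, Lemmas \ref{L:depoisson} and~\ref{L:mean}, and Theorem~\ref{T:void}(a),
\[
\P(M_n>b)=\exp\{-[1+O(1/\rL\ell)]\gL\}+O(e^{-R/3}).
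\]
Because $\exp(-\ell^{1/6})\le\gL\le\ell^{1/6}$, the last term is $O(e^{-2\gL}\gL/\rL\ell)$ and can be absorbed in the exponent. This is~\eqref{dist}.

Now let $p=d$ and $ne^{-b}=a_{n,d}+t$ with $|t|\le\rL_3n$. Then $\gL=(1+t/a_{n,d})^{d-1}e^{-t}$, and \eqref{dist} differs from $e^{-e^{-t}}$ by
\[
O\bigl((1+|t|)\,e^{-t}\exp(-e^{-t}/2)/\rL_2n\bigr)=O(1/\rL_2n).
\]
The Gumbel law gives mass $O(1/\rL_2n)$ to $\{|t|\ge\rL_3n\}$, so monotonicity in $t$ yields~\eqref{BE}.
\end{proof}

\begin{remark}
We have not optimized the exponent $1/6$, but some restriction on $\gL$ is needed. For $0\le b\le\rL n$ we have $\P(F_n^->b)\ge\P(\X^{(1)}\succ(b,\dots,b))\ge n^{-d}$. So \eqref{dist} fails when $\gL/\rL n\to\infty$, which can happen if $d\ge3$.
\end{remark}

\section{Reduction of the series tests to continuous time}\label{S:reduce}

In this section we deduce Theorem~\ref{T:main} from the following proposition, whose two parts are proved in Sections \ref{S:bottom} and~\ref{S:top}.

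\begin{proposition}\label{P:cont}
Let $b(\cdot)$ be ultimately nondecreasing, and put $\gb(s):=se^{-b(s)}$ and $\gL(s):=\gL(s,b(s))$.

{\rm(a)} Suppose $(d-\frac87)\rL_2s\le\gb(s)\le(d+2)\rL_2s$ for large $s$. Then $\{s:M(s)\le b(s)\}$ is a.s.\ unbounded or a.s.\ bounded according as $\int^\infty e^{-b(s)}\gL(s)\dd s$ diverges or converges.

{\rm(b)} Suppose $\gb(s)\sim(d-1)\rL_2s$, and $1\le\gL(s)\le4\rL_2s$ for large $s$. Then $\{s:M(s)>b(s)\}$ is a.s.\ unbounded or a.s.\ bounded according as $\int^\infty e^{-b(s)}\gL(s)e^{-\gL(s)}\dd s$ diverges or converges.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:main}]
\emph{The critical ranges.} Assume first that, for large $n$,
\begin{align}
(d-1)\rL_2n\le\gb_n\le(d+1)\rL_2n&\quad\mbox{in part (a)},\label{rangea}\\
2\le\gL_n\le3\rL_2n&\quad\mbox{in part (b)}.\label{rangeb}
\end{align}
Note that \eqref{rangeb} implies $\gb_n\sim(d-1)\rL_2n$. Put $b^\pm(s):=b_{\lfloor s\pm s^{2/3}\rfloor}$. Almost surely $b^-(s)\le b_{N(s)}\le b^+(s)$ for all large $s$. The set where $\lfloor s\pm s^{2/3}\rfloor=n$ is an interval of length $1+o(1)$. On it,
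\[
se^{-b^\pm(s)}=\gb_n[1+O(n^{-1/3})],\qquad\gL(s,b^\pm(s))=\gL_n[1+O(n^{-1/4})].
\]
So Proposition~\ref{P:cont} applies to both $b^+$ and $b^-$, and both integrals converge or diverge with the corresponding series. This proves the tests under \eqref{rangea}--\eqref{rangeb}.

\emph{Part (a) in general.} The $n$th term of \eqref{seriesa} is $\gb_n\gL_n/n$, which decreases in $\gb_n$ for $\gb_n\ge p$.

Suppose $\gL_n\ge\eps>0$ for infinitely many $n$. For these $n$, \eqref{dist} and monotonicity in $b$ give $\P(M_n\le b_n)\ge1-e^{-\eps}-o(1)$. Hence $\P(M_n\le b_n\mbox{ i.o.})>0$, and the Hewitt--Savage law makes this probability~$1$. The series also diverges. Indeed, for such $n$ and $n\le i\le n(1+1/\gb_n)$ we have $\gb_i\le\gb_n+1$, so these terms add up to at least $\eps/(2e)$.

If instead $\gL_n\to0$, the lower bound in \eqref{rangea} holds. The boundary $\underline b_n:=\rL n-\rL[(d+1)\rL_2n]$ satisfies \eqref{rangea} and has a convergent series, so almost surely $M_n>\underline b_n$ for all large $n$. Replacing $b_n$ by $b_n\vee\underline b_n$ therefore affects neither the probability nor the convergence of the series, and it brings us to~\eqref{rangea}.

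\emph{Part (b) in general.} If $\gL_n\le K$ for infinitely many $n$, then $\P(M_n>b_n)\ge e^{-K}-o(1)$ for these $n$, and the probability in question is $1$ as before.

Suppose $\gL_n\to\infty$. For real $t$, the ultimately increasing boundary defined by
\begin{equation}\label{family}
ne^{-b}=(d-1)\rL_2n+(p-2)\rL_3n+t
\end{equation}
satisfies
\begin{equation}\label{familyL}
\gL(n,b)\sim\frac{(d-1)^{p-1}}{(d-1)!}\,e^{-t}\rL_2n.
\end{equation}
Let $(\overline b_n)$ be the member of this family with $\gL(n,\overline b_n)\sim2\rL_2n$. It satisfies \eqref{rangeb} and has a convergent series, so almost surely $M_n\le\overline b_n$ for all large $n$. If $n$ is large and $b_n>\overline b_n$, the term $n^{-1}\gb_n\gL_ne^{-\gL_n}$ is smaller than the corresponding term for $\overline b_n$. So we may replace $b_n$ by $b_n\wedge\overline b_n$, which satisfies~\eqref{rangeb}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:as}]
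For $\gb_n=d\rL_2n+t\rL_3n$, the terms of \eqref{seriesa} are of order $(\rL_2n)^{p-t}/(n\rL n)$, so the series converges exactly when $t>p+1$. This gives~\eqref{Vsup}. For the boundaries~\eqref{family}, the series \eqref{seriesb} converges if the coefficient of $\rL_2n$ in \eqref{familyL} exceeds $1$, and diverges if it is less than~$1$. This gives~\eqref{Vinf}. Finally, $M_n-\rL n+\rL_3n=-\rL(V_n/\rL_2n)$.
\end{proof}

\section{Bottom boundaries}\label{S:bottom}

In this section we prove Proposition~\ref{P:cont}(a). Divide time into the blocks
\[
I_k:=[s_k,s_{k+1}),\qquad s_k:=\exp(2^k).
\]
When working on $I_k$ we always take $\ell=2^{k+1}$, so that $\ell/2\le\rL s\le\ell$ there. The blocks are independent enough for a second Borel--Cantelli lemma.

\begin{lemma}\label{L:BC}
For each $k$ let $\Gamma_k$ be an event determined by the sets of maxima at the times in $I_k$. If $\sum_k\P(\Gamma_k)=\infty$, then $\P(\Gamma_k\mbox{\rm\ i.o.})=1$.
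\end{lemma}

\begin{proof}
Given the set of observations present at time $s_k$, their arrival times are independent and uniform on $[0,s_k]$. So the expected number of maxima at time $s_k$ that arrived by time $s_{k-1}$ is $O((s_{k-1}/s_k)(\rL s_k)^{d-1})$, which is summable. When there is no such maximum, each observation that arrived by $s_{k-1}$ is dominated by one that arrived in $(s_{k-1},s_k]$. Deleting the former observations then leaves the set of maxima unchanged at all times $s\ge s_k$.

Let $\Gamma'_k$ be the event $\Gamma_k$ evaluated after this deletion. Then $\sum_k\P(\Gamma_k\triangle\Gamma'_k)<\infty$, and $\Gamma'_k$ depends only on the arrivals in $(s_{k-1},s_{k+1})$. The $\Gamma'_k$ with $k$ of a given parity are therefore independent, and for at least one parity their probabilities have infinite sum.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:cont}(a)]
Suppose that the integral converges, and fix a large $t_0$. By Lemma~\ref{L:mean}, the number of sites of type $p$ with $D>t_0$ and $\|\x\|\le b(D)$ has finite mean. If $M(s)\le b(s)$ with $s\ge t_0$, then one of these finitely many sites has $D>s$. So the set of such $s$ is almost surely bounded.

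Suppose that the integral diverges. For large $k$ the set
\[
S^{(k)}:=\{s_k<D<s_{k+1},\ \|\x\|<b(D-)\}
\]
is $\ell$-admissible. Since $b$ has only countably many jumps, Lemma~\ref{L:mean} gives $\mu_p(S^{(k)})\sim\int_{I_k}e^{-b(s)}\gL(s)\dd s$. A site in $S^{(k)}$ is alive and below the boundary just before its death. It therefore forces the event $\Gamma_k$ that $M(s)\le b(s)$ for some $s\in I_k$. By Theorem~\ref{T:void}(a),
\[
\P(\Gamma_k)\ge1-\exp[-\mu_p(S^{(k)})/2]-O(e^{-R/3}).
\]
These probabilities have infinite sum, and Lemma~\ref{L:BC} applies.
\end{proof}

\section{Top boundaries}\label{S:top}

In this section we prove Proposition~\ref{P:cont}(b). The hypothesis $\gL(s)\le4\rL_2s$ has two effects in each use of Theorem~\ref{T:void} and Lemma~\ref{L:mean} below. The relative errors change the exponent by only $O(1)$. And the additive error is negligible, because $e^{-\gL(s)}\ge(\rL s)^{-4}$.

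We measure time by the clock
\[
\theta(s):=(d-1)\int_e^s\frac{\rL_2t}{t}\dd t.
\]
Since $\theta'(s)\sim e^{-b(s)}$, the integral in the proposition converges or diverges with $\int^\infty\gL e^{-\gL}\dd\theta$. Let $s$ be large, let $s\le s'\le s^2$, and put $u:=\theta(s')-\theta(s)$. Then $u=[1+o(1)]\gb(s)\rL(s'/s)$, so
\begin{equation}\label{clock}
(s'-s)e^{-b(s)}\ge u/2.
\end{equation}
If $u\le1$, then also $s'/s=1+O(1/\rL_2s)$ and $(s'-s)e^{-b(s)}\le2u$. Since $b$ is nondecreasing, \eqref{Lambda} then gives
\begin{equation}\label{slow}
\gL(s')\ge\gL(s',b(s))\ge e^{-2u}\gL(s)\qquad(0\le u\le1).
\end{equation}
Thus $\gL(\cdot)$ may jump upward but can only decrease slowly. This is the only regularity we use.

\subsection{The convergent case}

Define $s^*>s$ by $\theta(s^*)=\theta(s)+1/\gL(s)$, and let $A^*(s)$ be the event that $\xi_p(S(s,s^*,b(s)))=0$. By \eqref{sandwich}, Lemma~\ref{L:mean}, and~\eqref{slow},
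\[
\mu_p(S(s,s^*,b(s)))\ge[1-O(1/\rL_2s)]\,e^{-2/\gL(s)}\gL(s)\ge\gL(s)-C.
\]
Theorem~\ref{T:void}(a), with $\ell=\rL s$, gives $\P(A^*(s))\le Ce^{-\gL(s)}$. Hence
\begin{equation}\label{occupation}
\int^\infty\gL(s)\,{\bf 1}(A^*(s))\dd\theta(s)<\infty\quad\mbox{a.s.}
\end{equation}

Suppose that $M(t)>b(t)$ for some large $t$. If $s\le t\le s^*$, then $S(s,s^*,b(s))\subseteq S(t,b(t))$, so $A^*(s)$ occurs. For $u\in[0,1]$ let $g(u):=\gL(s)$, where $\theta(s)=\theta(t)-u$. The condition $t\le s^*$ reads $ug(u)\le1$. Put
\[
u_0:=\inf\{u\in[0,1]:ug(u)\ge1\};
\]
the set contains $1$. By~\eqref{slow}, $g(u)\ge e^{-2}g(u')$ whenever $u\le u'$. Hence $g$ is bounded, $u_0>0$, and $g(u)\ge e^{-2}/u_0$ for all $u<u_0$. So the times $s$ with $\theta(t)-u_0<\theta(s)\le\theta(t)$ contribute at least $e^{-2}$ to~\eqref{occupation}. Almost surely this cannot happen for arbitrarily large~$t$.

\subsection{The divergent case}

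Put $A(s):=\{M(s)>b(s)\}$ and
\[
Z_k:=\int_{I_k}\gL(s)\,{\bf 1}(A(s))\dd\theta(s),\qquad H_k:=\int_{I_k}\gL e^{-\gL}\dd\theta.
\]
Then $\sum_kH_k=\infty$. By Theorem~\ref{T:void}(a) and Lemma~\ref{L:mean}, $\P(A(s))\ge ce^{-\gL(s)}$, and so $\E Z_k\ge cH_k$.

For the second moment take $s\le s'$ in $I_k$. Write $\gL=\gL(s)$, $\gL'=\gL(s')$, and $u=\theta(s')-\theta(s)$. The sets $S(s,b(s))$ and $S(s',b(s'))$ intersect within $S(s,s',b(s))$. By \eqref{sandwich} and~\eqref{clock}, their union has $\mu_p$-measure at least $\gL'+\gL(1-e^{-u/2})-C$. Theorem~\ref{T:void}(a), applied to the union, gives
\[
f(s,s'):=\gL\gL'\,\P(A(s)\cap A(s'))\le C\gL\gL'\exp\{-\gL'-\gL(1-e^{-u/2})\}.
\]
Now $\E Z_k^2=2\iint_{s\le s'}f\dd\theta(s)\dd\theta(s')$. We split the domain into four parts.

(i) $u>1$ and $\gL\le e^{u/2}$. Here $f\le C\gL e^{-\gL}\gL'e^{-\gL'}$, which contributes at most $CH_k^2$.

(ii) $u>1$ and $\gL>e^{u/2}$. Here $1-e^{-u/2}\ge1/3$ and $\gL e^{-\gL/3}\le C/\gL\le Ce^{-u/2}$. So $f\le C\gL'e^{-\gL'}e^{-u/2}$. Integrating first over $s$ gives at most $CH_k$.

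(iii) $u\le1$ and $\gL'\le2\gL$. Here $1-e^{-u/2}\ge u/3$, and $\gL\le e^2\gL'$ by~\eqref{slow}. So $f\le C\gL'e^{-\gL'}\cdot\gL'e^{-\gL'u/6}$. Integrating first over $s$ again gives at most $CH_k$.

(iv) $u\le1$ and $\gL'>2\gL$. Here $f\le C\gL e^{-\gL'/2}\le C\gL e^{-\gL}$. Integrating first over $s'$ gives at most $CH_k$.

Thus $\E Z_k^2\le C(H_k^2+H_k)$. The Cauchy--Schwarz inequality yields
\[
\P(Z_k>0)\ge(\E Z_k)^2/\E Z_k^2\ge c\,(H_k\wedge1),
\]
and these bounds have infinite sum. By Lemma~\ref{L:BC}, almost surely $Z_k>0$ for infinitely many $k$. This completes the proofs of Proposition~\ref{P:cont} and Theorem~\ref{T:main}.\qed

\section{Locations of the three extreme points}\label{S:joint}

\begin{proof}[Proof of Theorem~\ref{T:joint}]
By Lemma~\ref{L:depoisson} we may work at time $n$ instead of epoch~$n$. Take $\ell=\rL n$. Let $\zeta_{n,p}$ be the point process on $\R\times\cS_{d-1}$ formed by the pairs
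\[
\bigl(ne^{-\|\x\|}-a_{n,p},\ \x/\|\x\|\bigr),
\]
where $\x\ne{\bf 0}$ runs over the sites of type $p$ alive at time $n$. By the computation in Lemma~\ref{L:mean}, its mean measure converges on every bounded Borel set to $\pi:=e^{-t}\dd t\times\mathrm{Uniform}(\cS_{d-1})$. Likewise the mean number of points with first coordinate above $t$ tends to $e^{-t}$.

Let $K_1,K_d\subseteq\R\times\cS_{d-1}$ be bounded Borel sets. The triples counted by $\zeta_{n,p}(K_p)$ form an $\ell$-admissible set. By~\eqref{mean}, the weight of a site alive at time $n$ exceeds $ne^{-\|\x\|}$ by an Exponential$(1)$ amount. So we lose only $o(1)$ in mean by discarding the sites of type $1$ whose weight exceeds $a_{n,1}+\frac12\rL_3n$. Since $a_{n,d}-a_{n,1}\sim(d-1)\rL_3n$, Theorem~\ref{T:void}(b) then applies with $h=\frac13\rL_3n$ and gives
\[
\P(\zeta_{n,1}(K_1)=\zeta_{n,d}(K_d)=0)\to e^{-\pi(K_1)-\pi(K_d)}.
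\]
Convergence of means and of void probabilities to those of a simple point process implies convergence in distribution (Kallenberg's theorem, \cite[Proposition~3.22]{Resnick}). Applied on two disjoint copies of $\R\times\cS_{d-1}$, it shows that $(\zeta_{n,1},\zeta_{n,d})$ converges to a pair of independent Poisson processes with intensity~$\pi$.

Next, call an observation \emph{large} if it arrives by time $n$ and its norm exceeds $\rL n+\frac12\rL_2n$. The variable $F_n^+-\rL n-a_{n,1}$ has a standard Gumbel limit \cite[Theorem~1.8]{FN}. The direction of $\bm{\lambda}_n$ is uniform and independent of $F_n^+$, because the direction of each observation is uniform and independent of its norm. With probability tending to $1$, the point $\bm{\lambda}_n$ is the largest of the large observations.

Define $\zeta'_{n,p}$ like $\zeta_{n,p}$, but with the large observations deleted. The pair $(\zeta'_{n,1},\zeta'_{n,d})$ is independent of the large observations. Consider $\x$ for which $\gamma:=ne^{-\|\x\|}$ is within a bounded distance of $a_{n,p}$, and put $\eps:=\P(\mathrm{Gamma}(d,1)>\frac12\rL_2n)$. A support of $\x$, or an observation conditioned to dominate $\x$, is large with probability at most $\eps$. So, with respect to $\mathrm{d}\x_J$, the intensity at $\x$ is
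\begin{itemize}
\item $\gamma^qe^{-\gamma}$ for the points of $\zeta_{n,p}$;
\item at most $\gamma^qe^{-\gamma(1-\eps)}$ for the points of $\zeta'_{n,p}$;
\item at least $(1-\eps)^q\gamma^qe^{-\gamma}$ for the points common to both.
\end{itemize}
Since $\eps\gamma\to0$, the two processes agree on any bounded set with probability tending to~$1$. The two Poisson limits are therefore independent of the limit for $\bm{\lambda}_n$.

Finally, $\bm{\tau}_n$ and $\bm{\sigma}_n$ correspond to the points of $\zeta_{n,d}$ and $\zeta_{n,1}$ with largest first coordinate. The bound on the mean number of points above $t$ shows that these converge to the corresponding points of the limits. For a Poisson process with intensity $\pi$, that point has independent coordinates, one standard Gumbel and the other uniform.
\end{proof}

\section{The number of maxima}\label{S:LIL}

In this section we prove Theorem~\ref{T:LIL}. The truncation~\eqref{trunc} shows that the set of maxima is renewed quickly on the time scale $\rL s$. This accounts for the factor $\rL_2n$ in the theorem, where a sum of independent variables with the same variance would have $\rL_3n$.

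Put $r(s):=r_{N(s)}$, $\omega(s):=[c_d(\rL s)^{d-1}]^{1/2}$, and
\[
\rho(s):=\E r(s)=\int_0^s\frac{(\rL s-\rL\gamma)^{d-1}}{(d-1)!}e^{-\gamma}\dd\gamma.
\]
Then $s\rho'(s)=O((\rL s)^{d-2})$, so $\rho(s)-\rho(N(s))\to0$ almost surely. By~\eqref{CLT}, $\E r(s)^2=O((\rL s)^{2d-2})$. Lemma~\ref{L:depoisson} and the Cauchy--Schwarz inequality then give $\rho(n)-\E r_n\to0$. It thus suffices to prove
\begin{equation}\label{LILcont}
\limsup_{s\to\infty}\frac{\pm[r(s)-\rho(s)]}{\omega(s)\sqrt{2\rL_2s}}=1\quad\mbox{a.s.}
\end{equation}
We work on $[s_k,s_{k+1}]$ with $\ell=2^{k+1}$, but in this section $R:=(\rL\ell)^2$. A quantity is \emph{negligible} if it is $O(\ell^{-K})$ for every $K$, uniformly on the block.

\subsection{Localization and moderate deviations}

Divide $[0,\infty)^d$ into grid cubes $Q$ of side $R$. Let $Y_Q(s)$ be the number of maxima $\x\in Q$ of $\Pi'$ at time $s$ with $se^{-\|\x\|}\le R$, capped at $A:=R^{d+2}$. Let $Y(s):=\sum_QY_Q(s)$. The maxima counted satisfy $|\,\|\x\|-\rL s|\le R$, so only $O(\ell^{d-1})$ cubes can contribute. As in Section~\ref{S:void}, $Y_Q(s)$ depends only on the points of $\Pi$ in
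\begin{equation}\label{region}
[-\rL s,\,-\rL s+2R]\times(Q+[0,2R]^d).
\end{equation}

Outside an event of negligible probability, every $Y_Q(s)$ equals the true number of maxima in $Q$ at time $s$. Indeed, \eqref{truncmass} handles the truncation, and \eqref{mean} handles the maxima with $se^{-\|\x\|}>R$. The cap matters only if a Poisson variable of mean at most $R^{d+1}$ exceeds $R^{d+2}$. By the Cauchy--Schwarz inequality, $\E Y(s)-\rho(s)$ is also negligible.

We use the following bound of F\'eray, M\'eliot, and Nikeghbali \cite[Chapter~9]{FMN}. For a sum of $N$ variables, each bounded by $A$ in absolute value, with a dependency graph of maximal degree $\Delta$, the $j$th cumulant is at most $2^{j-1}j^{j-2}N(\Delta+1)^{j-1}A^j$ in absolute value. Here $\Delta\le7^d$ and $N=O(\omega^2)$, where $\omega=\omega(s)$. Summing the cumulant series gives, uniformly for complex $t$ with $|t|\le\rL\ell$,
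\begin{equation}\label{mgf}
\E\exp\Bigl\{\frac{t[Y(s)-\E Y(s)]}{\omega}\Bigr\}=\exp\Bigl\{\frac{t^2\Var Y(s)}{2\omega^2}+O\Bigl(\frac{A^3|t|^3}{\omega}\Bigr)\Bigr\}.
\end{equation}
The error term is $o(1)$. For $t=\sqrt{-1}$ the modulus of the left side tends to $e^{-1/2}$, by \eqref{CLT} and Lemma~\ref{L:depoisson}. Hence $\Var Y(s)\sim\omega^2$. Now \eqref{mgf} and the G\"artner--Ellis theorem, at speed $\rL\ell$, show that for each fixed $\kappa>0$ and uniformly on the block,
\begin{equation}\label{MD}
\P\bigl(\pm[Y(s)-\E Y(s)]>\kappa\,\omega(s)\sqrt{2\rL\ell}\,\bigr)=\ell^{-\kappa^2+o(1)}.
\end{equation}

\subsection{Proof of~\eqref{LILcont}}

For the lower bound fix $\kappa<1$. Choose at least $\ell/(7R)$ times in $I_k$ whose logarithms are $3R$ apart. By~\eqref{region}, the corresponding variables $Y(s)$ are independent. The probability that the event in \eqref{MD} fails at all these times is at most $\exp(-\ell^{1-\kappa^2-o(1)})$, which is negligible. Since $\rL\ell\sim\rL_2s$, the Borel--Cantelli lemma shows that the $\limsup$ is at least~$\kappa$.

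For the upper bound fix $\eps\in(0,\frac12)$ and put $\kappa:=1+\eps$. On the scale $\rL s$, take a coarse grid of $O(\ell^{1+\eps})$ points with gaps at most $\ell^{-\eps}$, and a fine grid of $O(\ell^{2d+3})$ points with gaps at most $\ell^{-2d-2}$. Both contain the endpoints of the block. The event in \eqref{MD} occurs at some coarse point with probability at most $\ell^{-\eps}$ for large~$k$.

Next let $|\rL s'-\rL s|\le\ell^{-\eps}$. Per unit of volume and of logarithmic time, maxima are born at rate $\gamma e^{-\gamma}\le1$ and die at rate $\gamma^2e^{-\gamma}\le1$, where $\gamma=se^{-\|\x\|}$. So $\P(Y_Q(s')\ne Y_Q(s))=O(R^d\ell^{-\eps})$. The differences $Y_Q(s')-Y_Q(s)$ are bounded by $A$, and their variances add up to $O(A^2R^d\ell^{d-1-\eps})$. They split into $4^d$ classes of independent variables. By Bernstein's inequality in each class, $Y(s')-Y(s)$ deviates from its mean by more than $\omega(s)$ with negligible probability. The Borel--Cantelli lemma now shows that, almost surely,
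\begin{equation}\label{fine}
|r(s)-\rho(s)|\le[\kappa+o(1)]\,\omega(s)\sqrt{2\rL\ell}
\end{equation}
uniformly over the fine points as $k\to\infty$.

It remains to fill the gaps. The mean number of records $\x$ set at times $s\in I_k$ with $se^{-\|\x\|}>R$ is negligible. The arrivals with $se^{-\|\x\|}\le R$ form a Poisson process of rate $O(R\ell^{d-1})=O(\ell^d)$ in logarithmic time. So, outside an event of probability $O(1/\ell)$, each fine gap $[s',s'']$ contains at most one record time. Then $r(s'')-1\le r(s)\le r(s')+1$ throughout the gap. Since $\rho$ varies by $o(1)$ over a gap, \eqref{fine} extends to all $s$. Letting $\eps\downarrow0$ proves~\eqref{LILcont}, and with it Theorem~\ref{T:LIL}.\qed

\appendix
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\section{A lemma on locally dependent events}

The next lemma is used in the proof of Theorem~\ref{T:void}. It is a variant of Suen's inequality (see~\cite{JSuen}), and its proof is the induction from the Lov\'asz local lemma~\cite{EL}.

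\begin{lemma}\label{L:local}
Let $A_1,\dots,A_N$ be events indexed by the vertices of a graph with all degrees at most $\Delta\ge1$. Suppose that two families of these events are independent whenever their index sets are disjoint and joined by no edge. If $\eps:=\max_i\P(A_i)\le1/(8\Delta)$, then
\[
-\rL\P\Bigl(\bigcap_iA_i^c\Bigr)=[1+O(\Delta\eps)]\sum_i\P(A_i)+O\Bigl(\sum_{i\sim j}\P(A_i\cap A_j)\Bigr),
\]
with absolute implied constants.
\end{lemma}

\begin{proof}
Put $C_I:=\bigcap_{i\in I}A_i^c$. We show by induction on $|I|$ that $\P(C_I)>0$ and that, for $i,j\notin I$ (possibly equal),
\[
\P(A_i\cap A_j\mid C_I)\le\frac{\P(A_i\cap A_j)}{1-4\Delta\eps}\le2\,\P(A_i\cap A_j).
\]
Positivity follows from the inequality for smaller sets. Let $I'$ consist of the elements of $I$ adjacent to neither $i$ nor $j$. If $I'=I$, independence suffices. Otherwise $|I\setminus I'|\le2\Delta$, and the induction hypothesis gives $\P(C_I\mid C_{I'})\ge1-4\Delta\eps$. Since $\P(A_i\cap A_j\mid C_{I'})=\P(A_i\cap A_j)$, the claim follows.

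In the other direction, let $I'$ consist of the elements of $I$ not adjacent to $i$. Then
\[
\P(A_i\mid C_I)\ge\P(A_i\cap C_I\mid C_{I'})\ge\P(A_i)-2\sum_{j:\,j\sim i}\P(A_i\cap A_j).
\]
Insert both bounds into $\P(\bigcap_iA_i^c)=\prod_i[1-\P(A_i\mid C_{\{1,\dots,i-1\}})]$ and take logarithms.
\end{proof}

\end{document}
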